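\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hloc}{H^1_{\mathrm{loc}}}

\title{On the local-global divisibility in reductive algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a number field and let $G$ be a reductive group over $k$. We ask whether an element of $G(k)$ with an $n$th root over almost every completion of $k$ has an $n$th root over $k$. For absolutely almost simple $G$, we prove that it does whenever $n$ avoids an explicit finite set of primes depending only on $G_{\overline{k}}$. Counterexamples show that no prime can be removed from this set.

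For a split reductive group we determine the odd primes $p$ such that the principle holds for all powers of $p$ over all finite extensions of $k$. For an arbitrary algebraic subgroup of $\GL_N$ we prove the principle up to a factor depending only on $N$ and $[k:\Q]$.
\end{abstract}

\section{Introduction}

Let $G$ be an algebraic group over a number field $k$. We are interested in the Hasse principle for the equation $x^n=g$.

\bigskip\noindent {\sc Problem}: \emph{Let $n\geq 1$ and let $g\in G(k)$ be an $n$th power in $G(k_v)$ for almost all places $v$ of $k$. Is $g$ an $n$th power in $G(k)$?}

\bigskip\noindent If the answer is yes for every $g$, we say that \emph{local-global divisibility by $n$ holds} for $G$ over $k$. A \emph{strong counterexample} is an element that is an $n$th power at every place, but not over $k$. For $G=\Gm$ the problem is solved by the Grunwald--Wang theorem \cite[Chapter X]{AT}. In particular the answer is yes if $n$ is odd or $\sqrt{-1}\in k$, while $16$ is a counterexample for $k=\Q$ and $n=8$.

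For commutative $G$ the problem was raised by Dvornicich and Zannier \cite{DZ}; see \cite{DP} for a survey. Given a finite group $\Delta$ and a $\Delta$-module $V$, let $\Hloc(\Delta,V)$ be the group of classes in $H^1(\Delta,V)$ that vanish on every cyclic subgroup. Their criterion (\cite[Proposition 2.1]{DZ}, \cite[Theorem 3]{DZ3}) reads as follows for tori.

\begin{pro}\label{proDZ}
Let $T$ be a torus over $k$ and let $n$ be a prime power. If $\Hloc(\Gal(k(T[n])/k),T[n])$ vanishes, local-global divisibility by $n$ holds for $T$ over $k$. Otherwise it fails over some finite extension of $k$.
\end{pro}

Let $p$ be an odd prime. Illengo \cite{I} proved the principle for $n=p$ on tori of dimension less than $3(p-1)$. Alessandr\`i, Chiriv\`i and Paladino \cite{ACP} proved it for all powers of $p$ on tori of dimension less than $p-1$. Both bounds are sharp. For noncommutative groups, $x^n=g$ is the simplest word equation (see \cite{GKP}), and Chatterjee \cite{Ch} and Steinberg \cite{St} determined when it is always solvable in a semisimple group over an algebraically closed field. We know of no earlier local-global theorem for it.

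In this paper we treat noncommutative groups. The $n$th roots of $g$ then need not form a torsor under a finite Galois module, and the local roots may lie in maximal tori unrelated to each other. The difference is already visible in $\GL_2(\Q)$. The polynomial $t^4+4\cdot 17^2$ is irreducible over $\Q$. It has a quadratic factor over every $\Q_v$, since one of $-1$, $17$, $-17$ is a square there. So the scalar matrix $-4\cdot 17^2$ is a strong counterexample for $n=4$, an exponent for which $\Gm$ has none.

A prime is \emph{bad} for an irreducible root system if it is $2$ in types $B$, $C$, $D$, if it is $2$ or $3$ in types $G_2$, $F_4$, $E_6$, $E_7$, or if it is $2$, $3$ or $5$ in type $E_8$. Let $G_0$ be an almost simple group over $\overline{\Q}$. We denote by $S(G_0)$ the set of primes that are bad for $G_0$, divide the order of the centre of its simply connected cover, or divide the order of $\Out(G_0)$. For simply connected or adjoint $G_0$ this is the set attached to $G_0$ by Serre \cite{Se}:
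\[
\begin{array}{l|l}
\text{type} & S(G_0)\\ \hline
A_{m-1} & \text{the primes dividing } 2m\\
B_l,\ C_l,\ D_l\ (l\neq 4 \text{ in type } D) & 2\\
G_2,\ D_4,\ F_4,\ E_6,\ E_7 & 2,\ 3\\
E_8 & 2,\ 3,\ 5
\end{array}
\]
Our main result says that these are exactly the primes at which the principle can fail.

\begin{thm}\label{teosimple}
Let $G_0$ be an almost simple group over $\overline{\Q}$.
\begin{enumerate}
\item If no prime of $S(G_0)$ divides $n$, then local-global divisibility by $n$ holds for every form of $G_0$ over every number field.
\item If $p\in S(G_0)$, then some form of $G_0$ over some number field has a strong counterexample for $n=p^2$ when $p$ is odd, and for $n=8$ when $p=2$.
\end{enumerate}
\end{thm}

The first part is a special case of a criterion for reductive groups, which for us are always connected. Let $G$ be reductive over $k$, let $(X,\Phi,Y,\Phi^\vee)$ be its root datum with respect to a maximal $k$-torus, and let $W=W_G$ be the Weyl group. Let $\Gamma_G$ be the finite group of automorphisms of $X$ generated by $W$ and $\Gal(\overline{k}/k)$. Up to isomorphism, $(X,\Gamma_G)$ does not depend on the torus. We call a lattice $X$ with an action of a finite group $\Gamma$ a \emph{$p$-permutation lattice} if $X\otimes\Z_{(p)}$ is a direct summand of a permutation $\Z_{(p)}[\Gamma]$-module of finite rank. Finally, recall that the \emph{Tits class} of $G$ lies in $H^2(k,Z)$, where $Z$ is the centre of the simply connected cover of the derived group. It vanishes if $G$ is quasi-split (see \cite[\S 31]{KMRT}).

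\begin{thm}\label{teored}
Let $G$ be a reductive group over a number field $k$ and let $n$ be odd. Suppose that for every prime $p$ dividing $n$:
\begin{enumerate}
\item[(i)] $X$ is a $p$-permutation lattice for $\Gamma_G$;
\item[(ii)] the Tits class of $G$ has order prime to $p$.
\end{enumerate}
Then local-global divisibility by $n$ holds for $G$ over $k$.
\end{thm}

Both hypotheses hold when $X$ has rank less than $p-1$. So the positive result of \cite{ACP} quoted above extends from tori to all reductive groups.

Following Herpel \cite{H}, we call $p$ \emph{pretty good} for a root datum if it is bad for no component of $\Phi$ and neither $X/\Z\Phi$ nor $Y/\Z\Phi^\vee$ has $p$-torsion. For split groups the criterion is then optimal.

\begin{cor}\label{corsplit}
Let $G$ be a split reductive group over a number field $k$ and let $p$ be an odd prime. If $p$ is pretty good for $G$, local-global divisibility by every power of $p$ holds for $G$ over every finite extension of $k$. Otherwise there is a strong counterexample for some power of $p$ over some finite extension of $k$.
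\end{cor}

We do not decide what happens for each individual group, field and exponent at the remaining primes. However, the defect is always bounded.

\begin{thm}\label{teobound}
For all $N,d\geq 1$ there is an explicit integer $c=c(N,d)$ with the following property. Let $k$ be a number field of degree $d$, let $G$ be any closed $k$-subgroup of $\GL_N$, and let $n\geq 1$. If $g\in G(k)$ is a $cn$th power in $G(k_v)$ for almost all $v$, then $g$ is an $n$th power in $G(k)$.
\end{thm}

For $\Gm$ the constant $c=2$ works over every number field. For semisimple groups the dependence on the field cannot be removed (Remark \ref{remfield}).

The paper is organized as follows.

Section \ref{secprel} contains two lemmas on roots, in fields and in unitary groups.

In Section \ref{seclattice} we show that, locally at a pretty good prime $p$, the components of type $A_{m-1}$ with $p\mid m$ behave like general linear or unitary groups.

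In Section \ref{seccentral} we use this to put a locally divisible central element in a maximal $k$-torus in which it is divisible.

In Section \ref{secgeneral} we pass to centralizers and prove Theorem \ref{teored}.

In Section \ref{secexamples} we construct the counterexamples and prove Corollary \ref{corsplit} and Theorem \ref{teosimple}.

Section \ref{secbound} is devoted to Theorem \ref{teobound}.

\section{Preliminary results}\label{secprel}

\begin{lem}\label{lemfield}
Let $K$ be a field of characteristic $0$, and suppose that $n$ is odd or $\sqrt{-1}\in K$. If $a\in K^\times$ is an $n$th power in an \'etale $K$-algebra of degree $m$, then $a$ is an $(n/\gcd(m,n))$th power in $K$.
\end{lem}

\begin{proof}
We may assume $n=p^r$. The algebra has a field factor $K'$ such that the $p$-adic valuation $t$ of $[K':K]$ is at most that of $m$. So it suffices to prove, by induction on $r\geq t$, that if $a=\alpha^{p^r}$ with $\alpha\in K'$, then $a$ is a $p^{r-t}$th power in $K$.

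This is clear for $r=t$. If $r>t$, the polynomial $x^{p^r}-a$ is reducible over $K$, so $a=b^p$ with $b\in K$ by \cite[VI, Theorem 9.1]{L}. Hence $\alpha^{p^{r-1}}=\zeta b$ with $\zeta\in K'$ and $\zeta^p=1$. The degree of $K(\zeta)/K$ is prime to $p$. By induction $\zeta b$ is a $p^{r-1-t}$th power in $K(\zeta)$, and so $a$ is a $p^{r-t}$th power there. Taking norms, we get the same in $K$.
\end{proof}

The next lemma rests on Landherr's classification of hermitian forms, which we recall. Let $K/F$ be a quadratic extension of number fields, and let $B$ be a central simple $K$-algebra with an involution $\sigma$ inducing the nontrivial automorphism of $K/F$. Let $\Sigma$ be the set of real places of $F$ that do not split in $K$. For $v\in\Sigma$ write $B\otimes_F F_v=\End_\C(V)$, and fix a hermitian form $h$ on $V$ to which $\sigma$ is adjoint. The \emph{signature} at $v$ of a symmetric element $y\in B^\times$ is that of $h(\cdot,y\,\cdot)$. Then the following hold (see \cite[Chapter 10, \S 6]{Sc}, or apply \cite[Theorem 5.11]{B} to the unitary group).
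\begin{enumerate}
\item[(L1)] If two symmetric elements $y,y'\in B^\times$ have the same signatures and $\Nrd(y')/\Nrd(y)\in N_{K/F}(K^\times)$, then $y'=\sigma(x)yx$ for some $x\in B^\times$.
\item[(L2)] If $y\in B^\times$ is symmetric and $c\in F^\times$ is positive at all $v\in\Sigma$, there is a symmetric $y'$ with the signatures of $y$ and with $\Nrd(y')/\Nrd(y)\in c\,N_{K/F}(K^\times)$.
\end{enumerate}

We also allow $K=F\times F$ and $A=A'\times A'^{\mathrm{op}}$ with the exchange involution. The degree and the index of $A$ then mean those of $A'$.

\begin{lem}\label{lemunitary}
Let $K$ be a quadratic \'etale algebra over a number field $F$, and let $(A,\tau)$ be an algebra of degree $m$ with centre $K$ and a unitary involution over $F$. Let $q$ be an odd divisor of $m$, prime to the index of $A$, and let $b\in K$ satisfy $b\bar b=1$. Then there is $z\in A$ with $z^q=b$ and $\tau(z)z=1$.
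\end{lem}

\begin{proof}
The index divides $m/q$, so $A\simeq A_0\otimes_K M_q(K)$ for some $A_0$. If $K=F\times F$, take $z=(z',z'^{-1})$ with $z'$ a companion matrix. From now on $K$ is a field.

Put $L=K[z]/(z^q-b)$ and extend the conjugation of $K$ to $L$ by $\bar z=z^{-1}$. The algebra $A_0$ is Brauer equivalent to $A$, so it has a unitary involution over $F$. Identify $M_q(K)$ with $\End_K(L)$, with the involution adjoint to $\mathrm{Tr}_{L/K}(\bar x x')$. The tensor product of the two is an involution $\tau_0$ of $A$. It satisfies $\tau_0(z)=z^{-1}$ and preserves $B=A_0\otimes_K L$.

There is a $\tau_0$-symmetric $y\in A^\times$ with $\tau(x)=y^{-1}\tau_0(x)y$ for all $x$. It suffices to find $x\in A^\times$ such that $\tau_0(x)yx\in B$. Indeed this element then commutes with $z$, so $xzx^{-1}$ is unitary for $\tau$.

Let $v\in\Sigma$. All the complex $q$th roots of $b$ have modulus $1$. So $L\otimes_F F_v\simeq\C^q$, with complex conjugation on each factor. Hence $V$ is an orthogonal sum of $q$ subspaces $V_j$, and $B\otimes_F F_v=\prod_j\End_\C(V_j)$. Thus every signature is attained by a symmetric element of $B\otimes_F F_v$. By weak approximation there is a symmetric $y_1\in B^\times$ that has the same signatures in $A$ as $y$. Then $c=\Nrd_A(y)/\Nrd_A(y_1)\in F^\times$ is positive on $\Sigma$.

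Now apply (L2) to each $\tau_0$-stable simple factor of $B$. On a pair of factors exchanged by $\tau_0$ we change nothing, since $c$ is a norm there. We obtain a symmetric $y_2\in B^\times$ with the same signatures as $y_1$ and
\[
\Nrd_{B/L}(y_2)=c\,\ell\bar\ell\,\Nrd_{B/L}(y_1)\qquad\text{for some }\ell\in L^\times .
\]
On $B$ we have $\Nrd_A=N_{L/K}\circ\Nrd_{B/L}$. Therefore
\[
\Nrd_A(y_2)/\Nrd_A(y)=c^{q-1}N_{K/F}(N_{L/K}(\ell)),
\]
which is a norm from $K$ because $q$ is odd. We conclude by (L1).
\end{proof}

We shall use freely some standard properties of $p$-permutation lattices. The notion is preserved by restriction to subgroups, by duality, by direct summands, and by taking the invariants under a normal subgroup (as a lattice for the quotient). It can be tested on a subgroup of index prime to $p$. If $X$ is a $p$-permutation lattice, then $H^1(\Delta,X\otimes\Z_{(p)})=0$ for every subgroup $\Delta$.

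\section{Decomposing the character lattice}\label{seclattice}

Fix an odd prime $p$ and a root datum $(X,\Phi,Y,\Phi^\vee)$ with Weyl group $W$. Put $R=\Z_{(p)}$, $X_p=X\otimes R$, $Y_p=Y\otimes R$ and $P=\Hom(\Z\Phi^\vee,R)$.

We call a component of $\Phi$ \emph{$p$-critical} if it has type $A_{m-1}$ with $p\mid m$. Let $\Phi_0$ be the union of the other components. For a $p$-critical component, let $\omega_1,\dots,\omega_m\in P$ be the weights of the natural representation of $\SL_m$, extended by zero to the other coroots. Since $m\geq 3$, the sets $\{\omega_i\}$ and $\{-\omega_i\}$ are distinct $W$-orbits. Let $\Omega^+$ be the set of all the $\omega_i$, for all $p$-critical components. Then $\Omega=\Omega^+\cup-\Omega^+$ is stable under every automorphism of the root datum.

\begin{pro}\label{prosplit}
Suppose that $p$ is pretty good. Let $\Gamma\supseteq W$ be a finite group of automorphisms of the root datum such that $H^1(\Delta,X_p^W)=H^1(\Delta,Y_p^W)=0$ for all subgroups $\Delta$ of $\Gamma$. Then there is a $\Gamma$-equivariant map $\omega\mapsto e_\omega$ from $\Omega$ to $X_p$, with $e_{-\omega}=-e_\omega$, such that $e_\omega$ has image $\omega$ in $P$. Moreover there is a decomposition of $\Gamma$-modules
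\[
X_p=X_1\oplus R\Phi_0\oplus X_0,
\]
where $(e_\omega)_{\omega\in\Omega^+}$ is a basis of $X_1$ and $X_0\subseteq X_p^W$.
\end{pro}

\begin{proof}
Since $Y/\Z\Phi^\vee$ has no $p$-torsion, the sequence
\[
0\to X_p^W\to X_p\to P\to 0
\]
is exact. By the hypothesis on $H^1$, each $\omega\in\Omega$ has a lift fixed by the stabilizer of $\omega$ in $\Gamma$. Choosing one such lift for each $\Gamma$-orbit, we get an equivariant map $\omega\mapsto e_\omega$. Replacing $e_\omega$ by $(e_\omega-e_{-\omega})/2$ gives $e_{-\omega}=-e_\omega$.

On the $p$-critical components, $\alpha\mapsto\alpha^\vee$ identifies weights with coweights. So the same argument for the dual root datum gives an equivariant family $f_\omega\in Y_p$ lifting the corresponding coweights, with $f_{-\omega}=-f_\omega$.

Let $\alpha$ be the root $\omega_i-\omega_j$ of a $p$-critical component. The reflection in $\alpha$ exchanges $\omega_i$ and $\omega_j$. By equivariance,
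\begin{equation}\label{eqdiff}
e_{\omega_i}-e_{\omega_j}=\alpha,\qquad f_{\omega_i}-f_{\omega_j}=\alpha^\vee .
\end{equation}
Write the matrix $(\langle e_\omega,f_{\omega'}\rangle)_{\omega,\omega'\in\Omega^+}$ as $1+Q$. By \eqref{eqdiff}, the entry $Q_{\omega,\omega'}$ depends only on the components of $\omega$ and $\omega'$. Each component contributes to $\Omega^+$ a number of elements divisible by $p$. Hence $Q^2\equiv 0 \pmod p$, and $1+Q$ is invertible over $R$.

It follows that the $e_\omega$ with $\omega\in\Omega^+$ form a basis of their span $X_1$, and that $X_p=X_1\oplus X'$, where $X'$ is the annihilator of all the $f_\omega$. Both summands are $\Gamma$-stable. The module $X'$ contains $\Phi_0$, and by \eqref{eqdiff} it is orthogonal to the coroots of the $p$-critical components. The determinant of the Cartan matrix of $\Phi_0$ is prime to $p$, because $p$ is odd and not bad. So $X'=R\Phi_0\oplus X_0$ with $X_0=X'\cap X_p^W$.
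\end{proof}

We can now compare the two conditions on $p$ that appear in the introduction. Let $\zeta_n$ denote a primitive $n$th root of unity.

\begin{lem}\label{lemgood}
If $p$ is pretty good, then $X$ is a $p$-permutation lattice for $W$. If it is not, there is $\gamma\in W$ of order $p$ such that the $\langle\gamma\rangle$-module $Y\otimes\Z_p$ has a direct summand $\Z_p[\zeta_p]$ on which $\gamma$ acts as $\zeta_p$. In this case $X$ is not a $p$-permutation lattice for $W$.
\end{lem}

\begin{proof}
Let $p$ be pretty good. There is a subsystem $\Phi'$ generated by simple roots, with all components of type $A$, whose Weyl group $W'$ has index prime to $p$ in $W$. Namely, keep the components of type $A$ and take $A_{l-1}$ in $B_l$, $C_l$ and $D_l$. Take $A_4$ in $E_6$ and $E_7$ if $p=5$, and $A_6$ in $E_7$ and $E_8$ if $p=7$. In the other cases $p$ does not divide the order of the Weyl group.

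The groups $\Z\Phi/\Z\Phi'$ and $\Z\Phi^\vee/\Z\Phi'^\vee$ are torsion-free, so $p$ is pretty good for $(X,\Phi',Y,\Phi'^\vee)$. Proposition \ref{prosplit} applies to this datum with $\Gamma=W'$, which acts trivially on the invariants. The summands $X_1$ and $X_0$ are permutation modules. The middle summand is a sum of modules of vectors of sum zero in $R^m$ with $p\nmid m$, and each of these is a summand of $R^m$. This proves the first statement.

Suppose that $p$ is not pretty good. We claim that, after possibly passing to the dual datum, there is a subsystem $\Psi$ of type $A_{p-1}\times\dots\times A_{p-1}$ with $X\cap\Q\Psi\neq\Z\Psi$. If $p$ is bad, use
\[
A_2\subset G_2,\qquad A_2\times A_2\subset F_4,\qquad A_2^3\subset E_6,\qquad A_4^2\subset E_8 .
\]
Each of these spans a sublattice of index $p$ in the root lattice, and the third also serves for $E_7$ and $E_8$ when $p=3$.

If $p$ is not bad, we may assume that some $x\in X\cap\Q\Phi$ has order $p$ modulo $\Z\Phi$. In each $p$-critical component divide $\omega_1,\dots,\omega_m$ into $m/p$ blocks of size $p$, and let $\Psi$ consist of the differences within the blocks. View the $\omega_i$ in $\Q\Phi$. As $\sum_i\omega_i=0$, the sum of one weight from each block lies in $\Q\Psi$. This sum generates the subgroup of order $p$ of the quotient $\Z/m\Z$ of the weight lattice by the root lattice. So $x$ is congruent modulo $\Z\Phi$ to an element of $\Q\Psi$, and the claim follows.

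Let $\gamma$ be a Coxeter element of $\Psi$. The kernel of $1+\gamma+\dots+\gamma^{p-1}$ on $X$ is $X\cap\Q\Psi$, while $(\gamma-1)X\subseteq\Z\Psi$. Thus $H^1(\langle\gamma\rangle,X)\neq 0$. By the theorem of Diederichsen and Reiner \cite[\S 34B]{CR}, every $\Z_p[\langle\gamma\rangle]$-lattice is a sum of copies of $\Z_p$, $\Z_p[\langle\gamma\rangle]$ and $\Z_p[\zeta_p]$. These lattices are self-dual, and only the last has nonzero $H^1$. So it occurs in both $X\otimes\Z_p$ and $Y\otimes\Z_p$.
\end{proof}

\section{The case of a central element}\label{seccentral}

Let $M$ be a reductive group over $k$ and let $s\in M(k)$ be central. Let $p$ be an odd prime such that the character lattice $X$ is a $p$-permutation lattice for $\Gamma_M$. By Lemma \ref{lemgood}, $p$ is pretty good. As $X^W$ and $Y^W$ are $p$-permutation lattices, Proposition \ref{prosplit} applies with $\Gamma=\Gamma_M$. Fix an integer $\delta$ prime to $p$ such that all the $\delta e_\omega$ lie in $X$.

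Let $T$ be a maximal torus of $M$ defined over a field $k'\supseteq k$. We identify its character lattice with $X$ by an inner automorphism over $\overline{k'}$. The Galois group of $k'$ then acts through $\Gamma_M$, and its action modulo $W$ does not depend on $T$. Let $E_T$ be the \'etale $k'$-algebra corresponding to the Galois set $\Omega$. Let $\mathcal{K}$ be the \'etale $k$-algebra corresponding to $\Omega/W$, with the involution induced by $\omega\mapsto-\omega$. Thus $\mathcal{K}\otimes_k k'\subseteq E_T$.

We attach to $s$ two invariants that do not depend on $T$. Since $s$ is central, $(\delta e_\omega)(s)$ depends only on the $W$-orbit of $\omega$. These values define an element
\[
a_p\in\mathcal{K}^\times\qquad\text{with } a_p\bar a_p=1 .
\]
Next, $X_0\cap X$ consists of characters of $M$, so it defines a homomorphism from $M$ to a $k$-torus $S_p$. Let $s_p\in S_p(k)$ be the image of $s$.

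\begin{lem}\label{lemkummer}
The element $s$ is a $p^r$th power in $T(k')$ if and only if $s_p$ is a $p^r$th power in $S_p(k')$ and $a_p$ is a $p^r$th power in $E_T$.
\end{lem}

\begin{proof}
Let $T'$ be the torus with character lattice $\Z\Phi_0$. The characters $\delta e_\omega$ and the sublattices $\Z\Phi_0$ and $X_0\cap X$ define a homomorphism
\[
T\to\Res_{E_T/k'}\Gm\times T'\times S_p ,\qquad s\mapsto(a_p,1,s_p).
\]
The map $R[\Omega]\to X_1$ sending $[\omega]$ to $\delta e_\omega$ has the equivariant section $e_\omega\mapsto([\omega]-[-\omega])/2\delta$. By Proposition \ref{prosplit}, the homomorphism therefore induces a split injection of Galois modules on the $p^r$-torsion. So the Kummer class of $s$ in $H^1(k',T[p^r])$ vanishes if and only if that of its image does.
\end{proof}

We recall the structure of groups of type $A$ (see \cite[\S 26]{KMRT}). A $k$-simple factor of $M^{\mathrm{ad}}$ of type $A_{m-1}$, with $m\geq 3$, has the form $\Res_{F/k}\mathrm{PGU}(A,\tau)$, where $(A,\tau)$ and its centre $K$ are as in Lemma \ref{lemunitary}. We call $A$ the \emph{algebra of the factor}. The maximal $k$-tori of the factor correspond to the maximal $F$-tori of the unitary group $\mathrm{U}(A,\tau)$. If the factor is $p$-critical, its contribution to $\mathcal{K}$ is $K$. Its contribution to $E_T$ is the centralizer in $A$ of the corresponding torus of $\mathrm{U}(A,\tau)$.

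\begin{pro}\label{procentral}
Let $M$ be reductive over $k$ and let $n$ be odd. Suppose that, for every prime $p\mid n$, the character lattice is a $p$-permutation lattice for $\Gamma_M$ and the algebras of the $p$-critical factors have index prime to $p$. If a central element $s\in M(k)$ is an $n$th power in $M(k_v)$ for almost all $v$, then it is an $n$th power in $M(k)$.
\end{pro}

\begin{proof}
An $n$th root of $s$ in $M(k_v)$ is semisimple, so it lies in a maximal $k_v$-torus $T_v$. Let $p\mid n$ and let $p^r$ be the exact power of $p$ dividing $n$. We apply Lemma \ref{lemkummer} to $T_v$ for almost all $v$.

First, $s_p$ is a $p^r$th power almost everywhere. The character lattice of $S_p$ is a $p$-permutation lattice. So $S_p[p^r]$ is a direct summand of $\Res_{E/k}\,\mu_{p^r}$ for some \'etale $k$-algebra $E$. By the Grunwald--Wang theorem for the factors of $E$, the Kummer class of $s_p$ vanishes. Hence $s_p$ is a $p^r$th power in $S_p(k)$.

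Now fix a factor of type $A_{m-1}$ with $q=\gcd(m,n)>1$, and let $(A,\tau)$ be its algebra, with centre $K$. For $p\mid q$ put $q_p=\gcd(m,p^r)$, and write $a_p$ also for the component of $a_p$ in $K$. For almost all $v$ it is a $p^r$th power in an \'etale algebra of rank $m$ over $K\otimes_k k_v$. By Lemma \ref{lemfield} and the Grunwald--Wang theorem,
\[
a_p=b_p^{\,p^r/q_p}\qquad\text{for some } b_p\in K^\times .
\]
We may assume $b_p\bar b_p=1$. Indeed $a_p\bar a_p=1$, so we can replace $b_p$ by $(b_p/\bar b_p)^i a_p^j$, where $2i+jp^r/q_p=1$.

Choose integers $u_p$ with $u_p\equiv 1\pmod{q_p}$ and $u_p\equiv 0\pmod{q/q_p}$, and put $b=\prod_{p\mid q}b_p^{u_p}$. Then $b/b_p$ is a $q_p$th power in $K$ for each $p\mid q$. By Lemma \ref{lemunitary} there is $z\in\mathrm{U}(A,\tau)(F)$ with $z^q=b$. In $K[z]$ each $b_p$ is a $q_p$th power, so each $a_p$ is a $p^r$th power. Since $z$ is semisimple, it lies in a maximal $F$-torus of $\mathrm{U}(A,\tau)$.

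Choose such a torus for each of these factors of $M^{\mathrm{ad}}$, and any maximal torus for the other factors. They determine a maximal $k$-torus $T$ of $M$. By Lemma \ref{lemkummer}, $s$ is a $p^r$th power in $T(k)$ for every $p\mid n$. As $T(k)$ is commutative, $s$ is an $n$th power in $T(k)$.
\end{proof}

\begin{rem}
The hypothesis on the index is needed, and so is hypothesis (ii) of Theorem \ref{teored}. Let $D$ be a central division algebra over $k$ of odd prime degree $p$, ramified at a place $v_0$. The group $\GL_1(D)$ satisfies (i). Take $a\in k^\times$ that is a $p$th power in $k_{v_0}$ but not in $k$. At each place $v$, either $a$ is a $p$th power in $k_v$, or $k_v(\sqrt[p]{a})$ is a field of degree $p$ and embeds in $D\otimes_k k_v$. But $k(\sqrt[p]{a})$ has a place of local degree $1$ above $v_0$, so it does not embed in $D$. Thus $a$ is a strong counterexample for $n=p$.
\end{rem}

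\section{The case of an arbitrary element}\label{secgeneral}

In this section $G$ and $n$ satisfy the hypotheses of Theorem \ref{teored}, and $p$ is a prime dividing $n$. Let $g=su$ be the Jordan decomposition of $g\in G(k)$, and put $H=Z_G(s)^\circ$. By the Jacobson--Morozov theorem, $\log u$ belongs to an $\mathfrak{sl}_2$-triple in $\mathrm{Lie}(H)$ defined over $k$. Let $\mathfrak{s}$ be the span of the triple, with $\mathfrak{s}=0$ if $u=1$. Let $C$ be the centralizer of $\mathfrak{s}$ in $Z_G(s)$, and put $M=C^\circ$. Then $M$ is reductive, $s$ is central in $C$, and by Kostant's theorem (see \cite[\S\S 3.4, 3.7]{CM})
\begin{equation}\label{eqlevi}
Z_G(g)=C\ltimes U,
\end{equation}
where $U$ is a unipotent $k$-group containing $u$. We check that Proposition \ref{procentral} applies to $M$.

\begin{lem}\label{lemlattice}
The character lattices of $H$ and $M$ are $p$-permutation lattices for $\Gamma_H$ and $\Gamma_M$ respectively. The order of $C/M$ is prime to $p$.
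\end{lem}

\begin{proof}
A maximal torus of $H$ is maximal in $G$, and $\Gamma_H\subseteq\Gamma_G$. This settles the case of $H$.

Let $T_0$ be a maximal $k$-torus of $M$ and put $L=Z_H(T_0)$. The connected centre of $L$ contains $T_0$ and centralizes $\mathfrak{s}\subseteq\mathrm{Lie}(L)$, so it equals $T_0$. Let $T$ be a maximal $k$-torus of $L$, with cocharacter lattice $Y$. The cocharacter lattice of $T_0$ is then $Y_0=Y^{W_L}$.

An element of $M(\overline{k})$ normalizing $T_0$ normalizes $L$, and after multiplication by an element of $L(\overline{k})$ it also normalizes $T$. Both tori are defined over $k$. Hence every element of $\Gamma_M$ is the restriction to $Y_0$ of an element of $\Gamma_H$. Let $\Gamma'\subseteq\Gamma_H$ be the group of all elements that preserve $Y_0$ and restrict to an element of $\Gamma_M$. The kernel $N$ of $\Gamma'\to\Gamma_M$ contains $W_L$ and fixes $Y_0$, so $Y_0=Y^N$. Thus $Y_0$ and its dual are $p$-permutation lattices for $\Gamma'/N=\Gamma_M$.

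By \eqref{eqlevi}, $C/M$ is the component group of $Z_G(g)$. Its order divides the product of the orders of three groups: $Z_G(s)/H$, the component group of the centre of $H$, and the component group of the centralizer of $u$ in $H^{\mathrm{ad}}$. The order of the first divides that of the torsion of $Y/\Z\Phi_G^\vee$ (\cite[II, 4.4]{SS}). The second is dual to the torsion of $X/\Z\Phi_H$. The order of the third is divisible only by bad primes of $H$ (\cite[\S 13.1]{C}). By Lemma \ref{lemgood}, $p$ is pretty good for $G$ and for $H$, so the three orders are prime to $p$.
\end{proof}

We need the following facts on Tits algebras (see \cite{T} and \cite[\S\S 27, 31]{KMRT}). Consider a reductive group over a field $K$ of characteristic $0$, and a weight $\lambda$ whose Weyl orbit is Galois-stable. The irreducible representation with extremal weight $\lambda$ descends to a $K$-homomorphism to $\GL_1(B)$, for a unique central simple $K$-algebra $B$. Up to sign, the Brauer class of $B$ is the image of the Tits class under the central character defined by $\lambda$.

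\begin{lem}\label{lemindex}
The algebras of the $p$-critical factors of $H$ and of $M$ have index prime to $p$.
\end{lem}

\begin{proof}
{\bf The factors of $H$.} Apply Proposition \ref{prosplit} to $H$ and $\Gamma_H$. Let $\omega\in\Omega$, and let $K\subset\overline{k}$ be the field of definition of the orbit $W_H\omega$. We view the algebra $A$ of the corresponding factor as a central simple $K$-algebra, keeping one of its two factors in the inner case. Put $\lambda=\delta e_\omega\in X$, with $\delta$ prime to $p$. By equivariance, the orbits $W_H\lambda$ and $W_G\lambda$ are stable under $\Gal(\overline{k}/K)$.

Let $V_G$ and $V_H$ be the irreducible representations of $G$ and $H$ with extremal weight $\lambda$. Then $V_G$ descends to $G_K\to\GL_1(B)$, and by (ii) the class of $B$ has order prime to $p$. The weight $\lambda$ has multiplicity one in $V_G$, and it is extremal in the $H$-constituent that contains it. So $V_H$ occurs exactly once in $V_G$. The $H$-equivariant projection onto $V_H$ is Galois-invariant, so it is an idempotent $\varepsilon\in B$. Thus $V_H$ descends to $H_K\to\GL_1(\varepsilon B\varepsilon)$.

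On the simply connected cover of the derived group of $H$, the representation $V_H$ has extremal weight $\delta\omega$. Therefore $\pm\delta[A]=[\varepsilon B\varepsilon]=[B]$ in $\mathrm{Br}(K)$. So the exponent of $A$, and hence its index, is prime to $p$.

\medskip\noindent
{\bf The factors of $M$.} Each simple ideal of $\mathrm{Lie}(M)$ is an ideal of the centralizer of $\mathfrak{s}$ in a simple ideal $\mathfrak{j}$ of $\mathrm{Lie}(H)$. These centralizers are listed in \cite[\S 13.1]{C}.

If $\mathfrak{j}$ has type $B$, $C$ or $D$, the centralizer is geometrically a product of orthogonal and symplectic algebras. So an ideal of type $A_{m-1}$ has $m\in\{2,4\}$. If $\mathfrak{j}$ is exceptional, the tables give $m\in\{2,3,4,6\}$, or $m=5$ with $\mathfrak{j}$ of type $E_8$. Since $p$ is odd and not bad for $H$, none of these ideals is $p$-critical.

So we may assume that $\mathfrak{j}$ has type $A_{l-1}$ with $l\geq 3$. Let $(A,\tau)$ be its algebra, with centre $K$. The index of $A$ is prime to $p$: this is clear if $p\nmid l$, and it was proved above if $p\mid l$. The projection of $\mathfrak{s}$ to $\mathfrak{j}\subset A$ generates a $\tau$-stable unital $K$-subalgebra of $A$. By the representation theory of $\mathfrak{sl}_2$, this subalgebra is a product of matrix algebras $M_j(K)$ of distinct sizes. Its centralizer is therefore a product of $\tau$-stable algebras $A_j$, each Brauer equivalent to $A$. The algebras of the factors of $M$ coming from $\mathfrak{j}$ are among the $A_j$, so their index is prime to $p$.
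\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teored}]
Suppose that $g=x_v^n$ with $x_v\in G(k_v)$ for almost all $v$. Then $x_v$ centralizes $g$, and its projection $y_v\in C(k_v)$ under \eqref{eqlevi} satisfies $y_v^n=s$. Let $d$ be the order of $C/M$, which is prime to $n$ by Lemma \ref{lemlattice}. The central element $s^d$ of $M(k)$ is the $n$th power of $y_v^d\in M(k_v)$.

By Lemmas \ref{lemlattice} and \ref{lemindex} and Proposition \ref{procentral}, we have $s^d=y^n$ with $y\in M(k)$. Choose integers $i,j$ with $id+jn=1$. The elements $y$, $s$ and $\exp(\frac1n\log u)$ of $G(k)$ commute, and
\[
\bigl(y^i s^j\exp(\tfrac1n\log u)\bigr)^n=su=g .\qedhere
\]
\end{proof}

\section{The case of split groups and of simple groups}\label{secexamples}

Our counterexamples come from maximal tori. The next lemma transfers them to the whole group and removes the exceptional places.

\begin{lem}\label{lemtransfer}
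Let $T$ be a maximal torus of a reductive group $G$ over a number field $L$. If local-global divisibility by $n$ fails for $T$ over $L$, then $G$ has a strong counterexample for $n$ over a finite extension of $L$.
\end{lem}

\begin{proof}
Let $g\in T(L)$ be a counterexample. The elements of $T$ whose centralizer in $G$ is $T$ form a dense open set, and $T(L)$ is Zariski dense in $T$. After multiplying $g$ by an $n$th power in $T(L)$, we may thus assume $Z_G(g)=T$. Then all the $n$th roots of $g$ in $G$ lie in $T$. They are defined over a finite Galois extension $N/L$.

Let $\Sigma$ be the finite set of places at which $g$ has no $n$th root. Let $v_0\notin\Sigma$ be a finite place unramified in $N$. Choose a monic polynomial over $L$ of degree $[N:L]$ that is Eisenstein at $v_0$ and, at each $v\in\Sigma$, is close to the minimal polynomial of a generator of $N/L$. By Krasner's lemma it defines a field $L'$ with $L'\otimes_L L_v\simeq N\otimes_L L_v$ for $v\in\Sigma$. So $g$ is an $n$th power at every place of $L'$. Since $L'$ is totally ramified at $v_0$, we have $L'\cap N=L$. Hence $g$ is not an $n$th power in $G(L')$.
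\end{proof}

We now exhibit a nonzero class in the first local cohomology group. The module that carries it is the torsion of a norm one torus of dimension $p-1$, as in the counterexamples of \cite{ACP}.

\begin{pro}\label{proexample}
Let $p$ be an odd prime, and let $\gamma$ be an automorphism of order $p$ of a root datum. Suppose that $Y\otimes\Z_p$ has a direct summand $\Z_p[\zeta_p]$ on which $\gamma$ acts as $\zeta_p$. Let $k$ be a number field containing $\zeta_p$, and let $r\geq 2$ be the least integer with $\zeta_{p^r}\notin k$. Then some quasi-split $k$-group $G$ with this root datum has a strong counterexample for $n=p^r$ over a finite extension of $k$. If $\gamma\in W$, then $G$ is split.
\end{pro}

\begin{proof}
Choose a cyclic extension $E/k$ of degree $p$ different from $k(\zeta_{p^r})$, and identify $\Gal(E/k)$ with $\langle\gamma\rangle$. Modulo $W$ this action defines a quasi-split group $G$, which is split if $\gamma\in W$. By a theorem of Gille \cite{G} and Raghunathan \cite{R}, every Galois action on the root datum that agrees modulo $W$ with that of a quasi-split group comes from a maximal $k$-torus of the group. Let $T$ be such a torus for the chosen action.

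We have $T[p^r]=Y\otimes\mu_{p^r}$ and $k(T[p^r])=E(\zeta_{p^r})$. The Galois group of this field over $k$ is $\Delta=\langle\gamma\rangle\times\langle\sigma\rangle\simeq(\Z/p\Z)^2$, where $\sigma$ acts on $T[p^r]$ as the scalar $1+p^{r-1}$. The module $T[p^r]$ has the direct summand $V=\Z_p[\zeta_p]/(p^r)$.

Let $x$ generate the minimal nonzero ideal of $V$. It has order $p$ and is fixed by $\Delta$. So
\[
Z(\gamma^i\sigma^j)=jx
\]
defines a cocycle. For $\rho\in\Delta$ with $\rho\neq 1$, the ideal $(\rho-1)V$ is nonzero, so it contains $x$. Hence $Z$ is a coboundary on every cyclic subgroup.

Suppose that $Z(\rho)=(\rho-1)y$ for all $\rho\in\Delta$, with $y\in V$. Then $(\zeta_p-1)y=0$, so $y$ is a multiple of $x$ and is fixed by $\sigma$. This contradicts $Z(\sigma)=x$. Thus $\Hloc(\Delta,T[p^r])\neq 0$, and we conclude by Proposition \ref{proDZ} and Lemma \ref{lemtransfer}.
\end{proof}

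\begin{proof}[\bf Proof of Corollary \ref{corsplit}]
For a split group, $\Gamma_G=W$ and the Tits class is trivial. If $p$ is pretty good, apply Lemma \ref{lemgood} and Theorem \ref{teored}. Otherwise apply Lemma \ref{lemgood} and Proposition \ref{proexample} over $k(\zeta_p)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teosimple}]
Observe that $2\in S(G_0)$ in all cases. The centre of the simply connected cover of $G_0$ has order $|X/\Z\Phi|\cdot|Y/\Z\Phi^\vee|$.

Let $G$ be a form of $G_0$ and let $p\notin S(G_0)$. Then $p$ is odd and pretty good, and the Tits class has order prime to $p$. By Lemma \ref{lemgood}, $X$ is a $p$-permutation lattice for $W$. The group $\Gamma_G/W$ embeds in $\Out(G_0)$, so its order is prime to $p$. Hence $X$ is a $p$-permutation lattice for $\Gamma_G$, and Theorem \ref{teored} gives the first part.

Now let $p\in S(G_0)$. If $p=2$, take the split form over $\Q$ and a split maximal torus. The point $(16,1,\dots,1)$ of this torus is a counterexample for $n=8$, and Lemma \ref{lemtransfer} applies.

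If $p$ is odd and not pretty good, apply Lemma \ref{lemgood} and Proposition \ref{proexample} with $k=\Q(\zeta_p)$, for which $r=2$.

The only remaining case is that of $p=3$ and $G_0$ of type $D_4$, simply connected or adjoint. Identify the roots with the $24$ units of the Hurwitz quaternions. Left multiplication by a unit of order $3$ is an automorphism $\gamma$ of the root datum with $1+\gamma+\gamma^2=0$. So $Y\otimes\Z_3$ is free over $\Z_3[\zeta_3]$, and Proposition \ref{proexample} applies with $k=\Q(\zeta_3)$.
\end{proof}

\section{Proof of Theorem \ref{teobound}}\label{secbound}

Let $w$ be the least common multiple of the orders of the roots of unity of degree at most $2d\,N!$ over $\Q$. We take $c=N!\,w$.

Write $g=su$ for the Jordan decomposition, and let $E$ be generated over $k$ by $\sqrt{-1}$ and the eigenvalues of $g$. Then $E/k$ is Galois, and $w$ kills the roots of unity of $E$. Let $a$ be an eigenvalue of $g$. At almost every place of $E$ it is the $cn$th power of an eigenvalue of a local root of $g$, and that eigenvalue has degree at most $N$ over the completion. By Lemma \ref{lemfield} and the Grunwald--Wang theorem, $a$ is a $wn$th power in $E$.

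Thus the group $\Lambda$ generated by the eigenvalues consists of $wn$th powers in $E$. It is torsion-free, since a root of unity that is a $w$th power in $E$ equals $1$. Let $D\subseteq G$ be the Zariski closure of the group generated by $s$. It is a $k$-group, diagonalizable over $E$, and $\chi\mapsto\chi(s)$ identifies its character group with $\Lambda$. So $D$ is a torus split by $E$, and $s=y^{wn}$ with $y\in D(E)$.

For $\sigma\in\Gal(E/k)$ the element $\sigma(y)/y$ is a torsion point of $D(E)$, so it is killed by $w$. Hence $y^w\in D(k)$. This element commutes with $u$, and $y^w\exp(\frac1n\log u)$ is an $n$th root of $g$ in $G(k)$. \qed

\begin{rem}\label{remfield}
No constant independent of $k$ exists for $N=16$, even if we require local roots at all places. Let $k=\Q(\zeta_{2^e})$ with $e\geq 2$. Let $D_1$ and $D_2$ be quaternion division algebras over $k$ with disjoint sets of ramified places. The group
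\[
G=(\SL_1(D_1)\times\SL_1(D_2))/\langle(-1,-1)\rangle
\]
acts faithfully on $D_1\otimes_k D_2$. Let $g$ be the common image of $(-1,1)$ and $(1,-1)$. At each place one of the $D_i$ splits, and the matrix $\mathrm{diag}(\zeta_{2^e},\zeta_{2^e}^{-1})$ gives a $2^{e-1}$th root of $g$. Since $g^2=1$, for any fixed $c$ and large $e$ the element $g$ is a $2c$th power at every place.

However, $g$ is not a square in $G(k)$. A square root $x$ would lift over $\overline{k}$ to a pair $(x_1,x_2)$ in which one component has square $1$, and hence equals $\pm1$. Then $x$ would lie in one of the groups $\SL_1(D_i)(k)$ and satisfy $x^2=-1$. As $D_i$ is a division algebra and $\sqrt{-1}\in k$, this forces $x=\pm\sqrt{-1}$, which has reduced norm $-1$.
\end{rem}

\begin{thebibliography}{KMRT}

\bibitem[ACP]{ACP} J. Alessandr\`i, R. Chiriv\`i, L. Paladino, \emph{Local-global divisibility on algebraic tori}, Bull. Lond. Math. Soc. 56 (2024).

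\bibitem[AT]{AT} E. Artin, J. Tate, \emph{Class field theory}, Benjamin, 1968.

\bibitem[B]{B} M. Borovoi, \emph{Abelian Galois cohomology of reductive groups}, Mem. Amer. Math. Soc. 132 (1998), no. 626.

\bibitem[C]{C} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[Ch]{Ch} P. Chatterjee, \emph{On the surjectivity of the power maps of algebraic groups in characteristic zero}, Math. Res. Lett. 9 (2002).

\bibitem[CM]{CM} D. Collingwood, W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[CR]{CR} C. W. Curtis, I. Reiner, \emph{Methods of representation theory, I}, Wiley, 1981.

\bibitem[DP]{DP} R. Dvornicich, L. Paladino, \emph{Local-global questions for divisibility in commutative algebraic groups}, arXiv:1706.03726.

\bibitem[DZ1]{DZ} R. Dvornicich, U. Zannier, \emph{Local-global divisibility of rational points in some commutative algebraic groups}, Bull. Soc. Math. France 129 (2001).

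\bibitem[DZ2]{DZ3} R. Dvornicich, U. Zannier, \emph{On a local-global principle for the divisibility of a rational point by a positive integer}, Bull. Lond. Math. Soc. 39 (2007).

\bibitem[G]{G} P. Gille, \emph{Type des tores maximaux des groupes semi-simples}, J. Ramanujan Math. Soc. 19 (2004).

\bibitem[GKP]{GKP} N. Gordeev, B. Kunyavski\u{\i}, E. Plotkin, \emph{Geometry of word equations in simple algebraic groups over special fields}, arXiv:1808.02303.

\bibitem[H]{H} S. Herpel, \emph{On the smoothness of centralizers in reductive groups}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[I]{I} M. Illengo, \emph{Cohomology of integer matrices and local-global divisibility on the torus}, J. Th\'eor. Nombres Bordeaux 20 (2008).

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem[L]{L} S. Lang, \emph{Algebra}, third edition, Springer, 2002.

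\bibitem[R]{R} M. S. Raghunathan, \emph{Tori in quasi-split groups}, J. Ramanujan Math. Soc. 19 (2004).

\bibitem[Sc]{Sc} W. Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.

\bibitem[Se]{Se} J.-P. Serre, \emph{Cohomologie galoisienne: progr\`es et probl\`emes}, S\'eminaire Bourbaki, Exp. 783, Ast\'erisque 227 (1995).

\bibitem[SS]{SS} T. A. Springer, R. Steinberg, \emph{Conjugacy classes}, in Lecture Notes in Math. 131, Springer, 1970.

\bibitem[St]{St} R. Steinberg, \emph{On power maps in algebraic groups}, Math. Res. Lett. 10 (2003).

\bibitem[T]{T} J. Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971).

\end{thebibliography}

\end{document}
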